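\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}
\title[Denominators of joint moments]{The denominators of the joint moments of characteristic polynomials and a conjecture of Hall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The leading coefficients of the joint moments of a unitary characteristic polynomial and its derivative are Keating--Snaith constants multiplied by rational functions. Hall and Hughes predicted a denominator for these functions, and Dehaye proved that it is a multiple of the true one. We show that it equals the true one for all large exponents $2h$ of the derivative. For the analogue of Hardy's $Z$-function we show that equality fails for infinitely many $h$, given by a Pell equation, but that only $O(h^{1/4})$ of the $2h$ predicted poles can have smaller order than predicted.
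\end{abstract}

\maketitle

\section{Introduction}

Mean values of the Riemann zeta-function on the critical line are expected to be governed by averages over the unitary group. For $A\in U(N)$ let $\Lambda_A(s)=\det(I-sA^*)$, and let
$$
\mathcal Z_A(\theta)=e^{-iN(\theta+\pi)/2}(\det A)^{1/2}\Lambda_A(e^{i\theta})
$$
be the real-valued function that corresponds to Hardy's $Z(t)$. Put $f_k=\prod_{j=0}^{k-1}j!/(k+j)!$. For fixed integers $0\le h\le k$ and $0\le r\le 2k$, the Haar averages satisfy, as $N\to\infty$,
\begin{align*}
N^{-k^2-r}\int_{U(N)}|\Lambda_A(1)|^{2k}\Big(\frac{\Lambda_A'(1)}{\Lambda_A(1)}\Big)^r dA&\to f_kM_r(2k),\\
N^{-k^2-2h}\int_{U(N)}|\Lambda_A(1)|^{2k-2h}|\Lambda_A'(1)|^{2h}\,dA&\to f_kL_h(2k),\\
N^{-k^2-2h}\int_{U(N)}|\mathcal Z_A(0)|^{2k-2h}|\mathcal Z_A'(0)|^{2h}\,dA&\to f_kV_h(2k),
\end{align*}
where $M_r(u)$, $L_h(u)$ and $V_h(u)$ are even rational functions [Hu], [D1]. Conjecturally, $f_kL_h(2k)$ and $f_kV_h(2k)$ are the random matrix factors in the means of $|\zeta|^{2k-2h}|\zeta'|^{2h}$ and $Z^{2k-2h}Z'^{2h}$.

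We study the poles of these functions. For a positive odd integer $a$, let $\alpha_a(r)$ be the largest integer $j\ge0$ with $j(j+a)\le r$, and put
$$
Y_r(u)=\prod_{\substack{a>0\\ a\text{ odd}}}(u^2-a^2)^{\alpha_a(r)}.
$$
In his work on large gaps between zeros of $\zeta$, Hall [Ha1], [Ha2] conjectured, from computations of Hughes, that $V_h$ has denominator $Y_{2h}$. Dehaye [D1] proved that $Y_rM_r$, $Y_{2h}L_h$ and $Y_{2h}V_h$ are polynomials. This establishes the conjecture if common factors are allowed, but it bounds the orders of the poles only from above. Cancellation does occur: $u^2-9$ divides $Y_6$, and yet
$$
V_3(u)=\frac{15}{64(u^2-1)^2(u^2-25)}.
$$
The problem is to decide whether this is an isolated accident. The answer for $\Lambda$ differs from the answer for $\mathcal Z$.

\begin{theorem}
There is an effectively computable constant $r_0$ with the following property. For $r\ge r_0$ the denominator of $M_r$ in lowest terms is $Y_r$, and for $2h\ge r_0$ the denominator of $L_h$ in lowest terms is $Y_{2h}$.
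\end{theorem}

\begin{theorem}
There is an absolute constant $C$ such that, for every $h\ge1$ and every positive odd $a<2h$ with
$$
|a-2\sqrt h|>Ch^{1/4},
$$
the poles of $V_h$ at $u=\pm a$ have order exactly $\alpha_a(2h)$.
\end{theorem}

The neighbourhood of $2\sqrt h$ does have to be excluded.

\begin{theorem}
Let $a$ be a positive odd integer, let $j\ge1$, and let $2h=j(j+a)+2$, so that $\alpha_a(2h)=j$. The order of the pole of $V_h$ at $u=a$ is less than $j$ if and only if
\begin{equation}\label{pell}
(a+2j)^2-3a^2=-2.
\end{equation}
Consequently the denominator of $V_h$ in lowest terms is a proper divisor of $Y_{2h}$ for infinitely many $h$, including $h=3$, $31$, $421$ and $5853$.
\end{theorem}

Remarks:
\begin{enumerate}
\item The data accompanying [D1] run up to $h=30$, and so stop one short of the second example in Theorem 3. We know of no earlier result on the exactness of $Y_r$ for general $r$. Later work on these moments has dealt mainly with Painlev\'e equations [B+], real exponents [AKW] and higher derivatives; see [Sn] for a recent account.

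\item The degree of $Y_{2h}$ is asymptotic to $h\log h$. By Theorem 2, the factor that cancels in $V_h$ has degree $O(h^{3/4})$.

\item We start from the differential equation found by Forrester and Witte [FW] for the Bessel determinant of Conrey, Rubinstein and Snaith [CRS], and show that the leading Laurent coefficients at a pole satisfy a truncation of it. The series $T$ that collects these coefficients is modelled on the conformal block expansion of Painlev\'e tau functions due to Gamayun, Iorgov and Lisovyy [GIL], which was applied to joint moments in [B+] and [Sn]. Leading poles of classical conformal blocks are resummed in [AL]. No result about conformal blocks is used below.

\item We have not computed $r_0$. Nor have we found all the cancellations in $V_h$ in the range left open by Theorem 2. In particular, we do not prove that those of Theorem 3 are the only ones.
\end{enumerate}

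\section{Notation}

The box in row $i$ and column $i'$ of a partition $\lambda$ has content $c=i'-i$. We write $[u]_\lambda=\prod(u+c)$, the product being over the boxes of $\lambda$, and $H_\lambda$ for the product of the hook lengths. Dehaye [D2] (see also [Sn]) proved that
\begin{equation}\label{psi}
\Psi(u;t):=\sum_{r\ge0}M_r(u)\frac{t^r}{r!}=\sum_\lambda\frac{[u/2]_\lambda}{[u]_\lambda H_\lambda^2}\,t^{|\lambda|}.
\end{equation}
All series in this paper are formal unless we say otherwise.

We have $\Lambda_A'(1)/\Lambda_A(1)=N/2-i\mathcal Z_A'(0)/\mathcal Z_A(0)$, and the last quotient is real and symmetrically distributed. Hence
\begin{equation}\label{phi}
\Phi(u;t):=e^{-t/2}\Psi(u;t)=\sum_{h\ge0}(-1)^hV_h(u)\frac{t^{2h}}{(2h)!}
\end{equation}
and
\begin{equation}\label{LV}
L_h=\sum_{i=0}^h\binom hi4^{-i}V_{h-i}.
\end{equation}
We let $\varphi_r(u)$ be the coefficient of $t^r$ in $\Phi$.

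From now on $a$ is a positive odd integer, and
$$
\alpha(r)=\alpha_a(r),\qquad \nu_j=j(j+a),\qquad x_j=a+2j .
$$
Thus $\nu_j$ is even, $x_j$ is odd, and
\begin{equation}\label{nu}
x_j^2=a^2+4\nu_j,\qquad \nu_{j+l}=\nu_j+lx_j+l^2 .
\end{equation}
In particular $\alpha(r)=j$ exactly when $r=\nu_j+n$ with $0\le n\le x_j$.

A partition has at least $j$ boxes of content $-a$ if and only if it contains the rectangle $\square_j$ with $j+a$ rows and $j$ columns, which has $\nu_j$ boxes. By \eqref{psi} and \eqref{phi}, the limit
$$
\varphi_r^*=\lim_{u\to a}(u-a)^{\alpha(r)}\varphi_r(u)
$$
therefore exists. For $r=\nu_j$ only $\square_j$ contributes, and
\begin{equation}\label{Cj}
C_j:=\varphi^*_{\nu_j}=\frac{\prod(a/2+c)}{H_{\square_j}^2\prod_{c\ne-a}(a+c)},
\end{equation}
with products over the boxes of $\square_j$. Since $a$ is odd, $C_j\neq0$. We define the even polynomial
\begin{equation}\label{Bj}
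B_j(t)=\frac1{C_j}\sum_{n=0}^{x_j}\varphi^*_{\nu_j+n}t^n,\qquad B_j(0)=1 .
\end{equation}
When $j\ge1$ is fixed we write $\nu=\nu_j$ and $x=x_j\ge3$, and we define $c_m$ by
$$
\log B_j(t)=\sum_{m\ge1}c_mt^{2m}.
$$

We use $[t^n]$ for coefficient extraction and $\CT$ for the constant term of a Laurent polynomial. The letter $C$ without a subscript denotes a positive constant that may change from line to line. These constants, and all implied constants, are absolute and effective.

\section{Lemmas}

The theorems concern the vanishing of coefficients of $B_j$, and of two simple multiples of it. These coefficients are sums with a great deal of cancellation, so we work with $\log B_j$. We compute $c_1$ exactly and show that the other $c_m$ are small.

For a derivation $D$ with $Dt=t$, write $F_i=D^iF$ and put
\begin{multline*}
\mathcal Q_u(F)=FF_4-4F_1F_3+3F_2^2-2(FF_3-F_1F_2)\\
+(1-u^2)(FF_2-F_1^2)-\tfrac12t^2F^2 .
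\end{multline*}
If $F$ is invertible, $\xi=F_1/F$ and $w=D\xi$, then direct differentiation gives
\begin{equation}\label{logform}
F^{-2}\mathcal Q_u(F)=\big((D-1)^2-u^2\big)w-4\xi w+6w^2-\tfrac12t^2 .
\end{equation}

\begin{lemma}\label{ode}
With $D=t\,d/dt$ we have $\mathcal Q_u(\Phi)=0$.
\end{lemma}

\begin{proof}
Let $k$ be a positive integer. Let $\Phi_k(t)$ be the constant multiple of
$$
e^{-t/2}\,t^{-k^2/2}\det_{k\times k}\big(I_{i+i'-1}(2\sqrt t)\big)
$$
with $\Phi_k(0)=1$; this is the function of [CRS, Theorem 2]. We use two facts about it from [FW]; see also [B+] for the present normalization. First, $e^{t/2}\Phi_k(t)$ is the sum \eqref{psi}, restricted to partitions with at most $k$ rows and evaluated at $u=2k$. Thus $\Phi_k$ has Taylor coefficients $\varphi_r(2k)$ for $r\le2k$. Second, $\xi=t\Phi_k'/\Phi_k$ satisfies
$$
(t\xi'')^2=-4t\xi'^3+(4k^2+4\xi)\xi'^2+t\xi'-\xi .
$$
The function $\xi''$ is not identically zero, because $\varphi_1=0$ and $\varphi_2=-1/(8(u^2-1))$. Differentiating the equation and dividing by $2\xi''$ gives
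$$
t(t\xi'')'=-6t\xi'^2+(4k^2+4\xi)\xi'+t/2 .
$$
After multiplication by $t$ this says, by \eqref{logform}, that $\mathcal Q_{2k}(\Phi_k)=0$. So each coefficient of $\mathcal Q_u(\Phi)$ is a rational function of $u$ that vanishes at all large even integers.
\end{proof}

Fix $j\ge1$ and form the power series in $t$
\begin{equation}\label{T}
T=\sum_{l\ge-j}\frac{C_{j+l}}{C_j}\,\gamma^lt^{l^2}B_{j+l}(t),
\end{equation}
whose coefficients are Laurent polynomials in $\gamma$. We have $T=1+O(t)$ and $\CT T=B_j$. Extend $D$ by
$$
D(\gamma^lt^n)=(n+lx)\gamma^lt^n .
$$

\begin{lemma}\label{trunc}
Put $y=D\log T$ and $w=Dy$. Then
\begin{equation}\label{main}
\big((D-1)^2-x^2\big)w\equiv4yw-6w^2+\tfrac12t^2\pmod{t^x}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be a variable with $Dz=0$, and put $\Phi^*=\sum_r\varphi_r^*z^{\alpha(r)}t^r$. If $\gamma=zt^x$, then \eqref{nu} shows that $\Phi^*=C_jz^jt^\nu T$.

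Consider a monomial $z^{2j+l}t^R$ with $2j+l\ge0$ and $R<2\nu+(l+1)x$. The coefficient of $t^R$ in $\mathcal Q_u(\Phi)$ is a combination of products $\varphi_r\varphi_{r'}$ with $r+r'\le R$, and its weights are polynomials in $u$. If $\alpha(r)=j+l_1$ and $\alpha(r')=j+l_2$, then $r+r'\ge2\nu+(l_1+l_2)x$ by \eqref{nu}. Hence $l_1+l_2\le l$.

Multiply this coefficient by $(u-a)^{2j+l}$ and let $u\to a$. Only the products with $l_1+l_2=l$ survive, and the limit is the coefficient of $z^{2j+l}t^R$ in $\mathcal Q_a(\Phi^*)$. By Lemma \ref{ode} it is zero.

Since $z^{2j+l}t^R=z^{2j}t^{2\nu}\gamma^lt^{R-2\nu-lx}$, we have shown that $\mathcal Q_a(\Phi^*)/\Phi^{*2}$ vanishes modulo $t^x$, as a series in $\gamma$ and $t$. Now apply \eqref{logform} with $\xi=\nu+y$, and use $a^2+4\nu=x^2$.
\end{proof}

\begin{lemma}\label{first}
We have
$$
c_1=\frac{x^2-3a^2+2}{16(x^2-1)^2}.
$$
\end{lemma}

\begin{proof}
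Passing from $\square_j$ to $\square_{j+1}$ adds one box of each content from $-j-a$ to $j$. It multiplies the hook product by $x!\,(x+1)!/(j!\,(j+a)!)$. Comparing this with the passage from $\square_{j-1}$ to $\square_j$, we find from \eqref{Cj} that
$$
\frac{C_{j+1}C_{j-1}}{C_j^2}=\frac{-x^2/4}{-\nu}\Big(\frac{\nu}{x^2(x^2-1)}\Big)^2=\frac{\rho^2}{(x^2-1)^2},
\qquad \rho=\frac{\sqrt\nu}{2x}.
$$
Note that $0<\rho<1/4$. Replacing $\gamma$ by a non-zero constant multiple affects neither $D$ nor $\CT$. We may therefore assume, here and in the next lemma, that
\begin{equation}\label{start}
w=\rho t(\gamma+\gamma^{-1})+O(t^2).
\end{equation}
Let $b=\CT[t^2]w$. Since $x\ge3$, equation \eqref{main} holds at order $t^2$ and gives
$$
(1-x^2)b=\frac{8\rho^2}{1-x^2}-12\rho^2+\frac12 .
$$
Now $[t]\log T=\rho\gamma/(1+x)^2+\rho\gamma^{-1}/(1-x)^2$ and $\CT[t^2]\log T=b/4$. Therefore
$$
c_1=\CT[t^2]T=\frac b4+\frac{\rho^2}{(x^2-1)^2}=\frac{3\rho^2x^2}{(x^2-1)^2}-\frac1{8(x^2-1)}.
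$$
The lemma follows, as $16\rho^2x^2=x^2-a^2$.
\end{proof}

The next estimate is the main step. It is uniform in $a$ and $j$ and holds up to the degree of $B_j$.

\begin{lemma}\label{bound}
For $2\le2m<x$ we have $|c_m|\le x^2(C/x^4)^m$.
\end{lemma}

\begin{proof}
Put $t=x^2\epsilon$, $w=x^2W$ and $y=x^2U$. Then $DU=W$ and
\begin{equation}\label{scaled}
x^{-2}(D-1)^2W-W\equiv4UW-6W^2+\tfrac12\epsilon^2\pmod{\epsilon^x}.
\end{equation}
The operator on the left almost annihilates $\gamma^{\pm1}\epsilon^n$ when $n/x$ is small. We remove this resonance by adjusting the frequency, as in the Lindstedt--Poincar\'e method, and by using an approximate symmetry under $\gamma\mapsto\gamma^{-1}$.

\smallskip
\noindent\emph{A change of variable.}
By \eqref{start}, the coefficients of $\gamma$ and of $\gamma^{-1}$ in $W$ both have the form $\rho\epsilon(1+O(\epsilon))$. So there is a series $\phi(\epsilon)$ with $\phi(0)=0$ such that, in terms of $\eta=\gamma e^{\phi}$, the coefficients of $\eta$ and $\eta^{-1}$ in $W$ are equal. This substitution does not change constant terms. In the variables $\eta,\epsilon$ we have
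$$
D=\epsilon\frac{\partial}{\partial\epsilon}+x(1+\beta)\,\eta\frac{\partial}{\partial\eta},
\qquad \beta=\frac{\epsilon\phi'}{x}=\sum_{i\ge1}\beta_i\epsilon^i .
$$
Write $W=\sum_{n\ge1}W_n\epsilon^n$ with $W_n=\sum_lW_{n,l}\eta^l$, and use the same notation for other series.

Let $2\le n<x$ and $s=(n-1)/x$. The coefficient of $\eta^l\epsilon^n$ in \eqref{scaled} gives
\begin{align}
\big((l+s)^2-1\big)W_{n,l}&=R_{n,l}\qquad(l\ne\pm1),\label{nonres}\\
(2\pm s)(\rho\beta_{n-1}\pm sW_{n,1})&=R_{n,\pm1},\label{res}
\end{align}
where
\begin{multline}\label{R}
R_{n,l}=\big(4UW-6W^2+\tfrac12\epsilon^2\big)_{n,l}-l^2(\beta^2W)_{n,l}\\
-\sum_{i=1}^{n-2}\Big(2l^2+l\,\frac{2n-i-2}{x}\Big)\beta_iW_{n-i,l}.
\end{multline}
The term $i=n-1$ of the last sum has been moved to the left of \eqref{res}. For $1\le n<x$, the relation $DU=W$ gives
\begin{equation}\label{U}
U_{n,l}=\frac{W_{n,l}}{n+lx}-\frac{lx}{n+lx}\sum_{i=1}^{n-1}\beta_iU_{n-i,l}.
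\end{equation}

\smallskip
\noindent\emph{Norms.}
For a Laurent polynomial $P=\sum P_l\eta^l$ and $n\ge1$ put
$$
|P|=\sum_l|P_l|\rho^{-|l|},\quad P^-(\eta)=P(\eta)-P(\eta^{-1}),\quad \|P\|_n=|P|+\frac xn|P^-| .
$$
The norm $|\cdot|$ is submultiplicative, because $\rho<1$. The norm $\|P\|_n$ is non-increasing in $n$. From $(PQ)^-=P^-Q+P(\eta^{-1})Q^-$ we get
$$
\|PQ\|_{n+n'}\le\|P\|_n\|Q\|_{n'} .
$$
Say that a function $\mu(l)$ has size $K$ at level $n$ if
$$
|\mu(l)|\le K,\qquad|\mu(l)-\mu(-l)|\le Kn/x\qquad\text{for all }l .
$$
Multiplying each $P_l$ by $\mu(l)$ then increases $\|P\|_n$ by a factor of at most $2K$.

Put $\langle l\rangle=1+|l|$ and $d_n=x/(x-n)$. At level $n$ we have the following sizes.
\begin{enumerate}
\item[(i)] The multipliers $l^2$ and $2l^2+l(2n-i-2)/x$ in \eqref{R}, when divided by $\langle l\rangle^2$, have size $O(1)$.
\item[(ii)] Let $\Delta_l=(l+s)^2-1$. For $l\ne\pm1$ we have $|\Delta_l|\ge\frac15(1-s)\langle l\rangle^2$, and $1-s\ge1/d_n$. Also $\Delta_l-\Delta_{-l}=4ls$. Hence $\langle l\rangle^2/\Delta_l$, taken to be $0$ at $l=\pm1$, has size $O(d_n^2)$.
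\item[(iii)] For $l\ne0$ we have $|n+lx|^{-1}\le(x-n)^{-1}\le2n/x$. Hence $1/(n+lx)$ has size $4$, and $lx/(n+lx)$ has size $2d_n$.
\end{enumerate}

\smallskip
\noindent\emph{A recursive inequality.}
Let $\widetilde W_n=\sum_l\langle l\rangle^2W_{n,l}\eta^l$ and $\beta_0=0$. For $0\le p\le x-2$ define
$$
E_p=\|\widetilde W_{p+1}\|_{p+1}+\|U_{p+1}\|_{p+1}+|\beta_p| .
$$
By \eqref{start}, \eqref{U} and (iii), we have $E_0\le K_0$ for an absolute constant $K_0$. For $p\ge1$ put
\begin{multline*}
\Sigma_p(E)=\delta_{p,1}+\sum_{p_1+p_2=p-1}E_{p_1}E_{p_2}
+\sum_{\substack{p_1+p_2=p\\p_1,p_2\ge1}}E_{p_1}E_{p_2}\\
+\sum_{\substack{p_1+p_2+p_3=p\\p_1,p_2\ge1}}E_{p_1}E_{p_2}E_{p_3}.
\end{multline*}
All the indices here lie between $0$ and $p-1$.

Take $n=p+1$. From \eqref{R} and (i) we have $\|R_n\|_n\ll\Sigma_p(E)$. Solving \eqref{res} gives
\begin{align*}
\rho\beta_{n-1}&=\frac12\Big(\frac{R_{n,1}}{2+s}+\frac{R_{n,-1}}{2-s}\Big),\\
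W_{n,1}&=\frac{2(R_{n,1}-R_{n,-1})-s(R_{n,1}+R_{n,-1})}{2s(4-s^2)} .
\end{align*}
By the definition of the norm, $|R_{n,\pm1}|\le\rho\|R_n\|_n$ and
$$
|R_{n,1}-R_{n,-1}|\le\rho\,\frac nx\,\|R_n\|_n\le2s\rho\|R_n\|_n .
$$
Thus $|\beta_{n-1}|$ and $|W_{n,1}|/\rho$ are both $O(\|R_n\|_n)$. The part $W_{n,1}(\eta+\eta^{-1})$ of $W_n$ is symmetric, so its norm is $2|W_{n,1}|/\rho$. We bound the rest of $\widetilde W_n$ by \eqref{nonres} and (ii), and then bound $U_n$ by \eqref{U} and (iii). This gives, with $K_1$ absolute,
\begin{equation}\label{rec}
E_p\le K_1d_{p+1}^2\Sigma_p(E)\qquad(1\le p\le x-2).
\end{equation}

\smallskip
\noindent\emph{A majorant.}
Put $\kappa_0=1$ and $\kappa_p=d_2d_3\cdots d_{p+1}$. The $d_n$ increase and $d_2\le3$. So in each product occurring in $\Sigma_p$, the corresponding product of the $\kappa_{p_i}$ is at most $\kappa_1\kappa_{p-1}\le3\kappa_{p-1}$.

Define $\widehat E_0=K_0$ and $\widehat E_p=9K_1\Sigma_p(\widehat E)$ for $p\ge1$. By \eqref{rec} and induction, $E_p\le\kappa_p^2\widehat E_p$. The series $S(v)=\sum_{p\ge1}\widehat E_pv^p$ satisfies
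$$
S=9K_1\big(v+v(K_0+S)^2+S^2(1+K_0+S)\big),
$$
so it converges near $v=0$ by the implicit function theorem. Moreover
$$
\kappa_p\le\frac{x^{p+2}}{x(x-1)\cdots(x-p-1)}\le e^{p+2},
$$
because the geometric mean of the factors in the denominator is at least $(x!)^{1/x}\ge x/e$. It follows that
\begin{equation}\label{Wbound}
|W_n|\le C^n\quad(1\le n<x),\qquad|\beta_i|\le C^i\quad(1\le i\le x-2).
\end{equation}

\smallskip
\noindent\emph{Return to $B_j$.}
Write $\log T=F^{(0)}+F^{(1)}$ with $F^{(0)}=\CT\log T$. Since $D^2\log T=x^2W$,
$$
[\epsilon^n]F^{(0)}=x^2W_{n,0}/n^2,\qquad (D/x)^2F^{(1)}=W-\CT W .
$$
Suppose that $(D/x)G=G^\flat$, where $G=O(\epsilon)$, $\CT G=0$, and $|G^\flat_n|\le C^n$ for $n<x$. Then
$$
G_{n,l}=\frac{x}{n+lx}\Big(G^\flat_{n,l}-l\sum_{i=1}^{n-1}\beta_iG_{n-i,l}\Big)\qquad(l\ne0).
$$
By \eqref{Wbound}, $|G_n|\le d_n\big(C^n+\sum_{i=1}^{n-1}C^i|G_{n-i}|\big)$. Induction gives $|G_n|\le d_1\cdots d_n(2C)^n$, and $d_1\cdots d_n\le e^{n+1}$ as before. Applying this twice, we get $|F^{(1)}_n|\le C^n$ for $n<x$.

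Finally,
$$
\log B_j(x^2\epsilon)=F^{(0)}+\log\CT\exp F^{(1)} .
$$
Below degree $x$, the last term is majorized coefficientwise by the convergent series $-\log\big(2-\exp\sum_{n\ge1}C^n\epsilon^n\big)$. So the coefficient of $\epsilon^{2m}$ on the right has absolute value at most $x^2C^m$ when $2m<x$. On the left this coefficient is $c_mx^{4m}$.
\end{proof}

\begin{lemma}\label{extract}
Let $\sum_{i\ge0}G_iv^i=\exp\sum_{i\ge1}g_iv^i$, with the $g_i$ real. Suppose that $K\ge m\ge1$, $q>0$, and
$$
|g_i|\le Kq^i\quad(2\le i\le m),\qquad g_1^2\ge24Kmq^2 .
$$
Then for $0\le i\le m$ the coefficient $G_i$ is non-zero and has the sign of $g_1^i$.
\end{lemma}

\begin{proof}
Replacing $v$ by $-v$ if necessary, we may take $g_1>0$. Put $\vartheta=2mq/g_1$, so that $\vartheta<1/2$. We show by induction that $G_i\ge g_1G_{i-1}/(2m)>0$ for $1\le i\le m$. We have $iG_i=\sum_{l=1}^ilg_lG_{i-l}$. By the inductive hypothesis, the terms with $l\ge2$ have total absolute value at most
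$$
G_{i-1}Kq\sum_{l\ge2}l\vartheta^{l-1}\le6Kq\vartheta\,G_{i-1}\le\tfrac12g_1G_{i-1}.
$$
Hence $iG_i\ge g_1G_{i-1}/2$.
\end{proof}

\section{Proofs}

Our three functions are even, and Dehaye's theorem excludes any poles other than the predicted ones. So we need only examine the points $u=a$ at which the predicted order $j$ is positive. If $j=\alpha(2h)$, we write
$$
2h=\nu+2m,\qquad0\le2m<x .
$$
By \eqref{phi} and \eqref{Bj},
\begin{equation}\label{leadV}
\lim_{u\to a}(u-a)^jV_h(u)=(-1)^h(2h)!\,C_j\,[v^m]B_j(\sqrt v).
\end{equation}
We take the theorems in reverse order, since Theorem 3 needs no estimates and Theorem 1 uses the proof of Theorem 2.

\begin{proof}[Proof of Theorem 3]
Here $m=1$, so \eqref{leadV} vanishes exactly when $c_1=0$. By Lemma \ref{first} this is the condition \eqref{pell}.

The pair $(x,a)=(5,3)$ solves $x^2-3a^2=-2$. The map $(x,a)\mapsto(2x+3a,\,x+2a)$ takes a solution in odd integers $x>a>0$ to a larger one. Each such solution gives a positive integer $j=(x-a)/2$ and an exceptional value $h=(a^2+3)/4$.
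\end{proof}

\begin{proof}[Proof of Theorem 2]
If $m=0$, then \eqref{leadV} is non-zero. If $m\ge1$, we apply Lemma \ref{extract} to $B_j(\sqrt v)$. By Lemma \ref{bound} we may take $K=x^2$ and $q=C/x^4$. Since $m<x$, Lemma \ref{first} shows that the hypothesis on $g_1=c_1$ holds unless
\begin{equation}\label{window}
|x^2-3a^2+2|\ll x^{3/2}.
\end{equation}
Now $x^2=a^2+8h-8m$. Hence $x\ll a+2\sqrt h$ and
\begin{equation}\label{disc}
x^2-3a^2+2=2(4h-a^2)-8m+2 .
\end{equation}
So \eqref{window} implies $|a^2-4h|\ll(a+2\sqrt h)^{3/2}$, that is,
$$
|a-2\sqrt h|\ll(a+2\sqrt h)^{1/2}.
$$
This forces $|a-2\sqrt h|\ll h^{1/4}$. For every other $a$, Lemma \ref{extract} applies and \eqref{leadV} is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem 1]
We first treat $M_r$. Let $j=\alpha(r)\ge1$ and $r=\nu+n$ with $0\le n\le x$. Since $\Psi=e^{t/2}\Phi$,
$$
\lim_{u\to a}(u-a)^jM_r(u)=r!\,C_j\,[t^n]\,e^{t/2}B_j(t).
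$$
This is non-zero if $n=0$. For $n\ge1$ we use Lemma \ref{extract} in the variable $t$, with $g_1=1/2$. The other $g_i$ of odd index vanish, so by Lemma \ref{bound} we may take $K=x^2$ and $q=C/x^2$. Then $Knq^2\ll1/x$, and the hypothesis holds once $x$ is large. Since $r\le x^2/4+x$, it holds for all $a$ once $r$ is large.

Now consider $L_h$, with $j=\alpha(2h)\ge1$. By \eqref{LV},
\begin{equation}\label{leadL}
\lim_{u\to a}(u-a)^jL_h(u)=(-1)^h(2h)!\,C_j\,[v^m]\,J(v)B_j(\sqrt v),
\end{equation}
where
\begin{align*}
J(v)&=\sum_{i=0}^h\binom hi\frac{(2h-2i)!}{(2h)!}\Big(-\frac v4\Big)^i\\
&=\sum_{i=0}^h\frac{(-v/8)^i}{i!\,(2h-1)(2h-3)\cdots(2h-2i+1)} .
\end{align*}
We may assume that $m\ge1$ and that $h$ is large. There are two cases.

Suppose that $a\ge3\sqrt h$. Then $c_1<0$ by \eqref{disc}, and we saw in the proof of Theorem 2 that Lemma \ref{extract} applies to $B_j(\sqrt v)$. So $[v^i]B_j(\sqrt v)$ has sign $(-1)^i$ for $i\le m$. The same is true of $[v^i]J(v)$. All the terms contributing to \eqref{leadL} therefore have the same sign, and their sum is non-zero.

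Suppose instead that $a<3\sqrt h$. Then $x^2\le17h$, so $\nu\ge2h-x\ge h$ and $x^2-1\ge4\nu\ge4h$. The coefficients $J_i$ of $J$ satisfy $8i(2h+1-2i)J_i=-J_{i-1}$ for $1\le i\le h$. Writing $vJ'/J=\sum_{i\ge1}\omega_iv^i$, we deduce that
$$
(2h+1-2i)\,\omega_i=2\sum_{l=1}^{i-1}\omega_l\omega_{i-l}-\tfrac18\delta_{i,1}\qquad(1\le i\le h).
$$
For $i\le m$ we have $2h+1-2i>\nu\ge h$. Comparison with the recurrence for the Catalan numbers gives
$$
|\omega_i|\le\frac1i\binom{2i-2}{i-1}2^{i-1}8^{-i}h^{1-2i}\le h^{1-2i}\qquad(1\le i\le m).
$$
The coefficients of $\log\big(J(v)B_j(\sqrt v)\big)$ are $g_i=c_i+\omega_i/i$. By Lemma \ref{bound} they satisfy $|g_i|\le Kq^i$ for $i\le m$, with $K=18h$ and $q=C/h^2$. Since $a\ge1$, Lemma \ref{first} gives $c_1\le1/(16(x^2-1))$, and so
$$
g_1=c_1-\frac1{8(2h-1)}\le\frac1{64h}-\frac1{16h}=-\frac3{64h}.
$$
Thus $g_1^2\gg h^{-2}$, while $Kmq^2\ll h^{-5/2}$. For large $h$, Lemma \ref{extract} shows that \eqref{leadL} is non-zero.
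\end{proof}

\section{Numerical examples}

Apart from $V_3$, given in the introduction, the first of the functions $V_h$ are (see [D1])
\begin{gather*}
V_1=\frac1{4(u^2-1)},\qquad V_2=\frac3{16(u^2-1)(u^2-9)},\\
V_4=\frac{105(u^2-33)}{256(u^2-1)^2(u^2-9)(u^2-25)(u^2-49)} .
\end{gather*}
For $j=1$ and $a=1,3,5$, the quotients $\varphi^*_{\nu+2}/\varphi^*_\nu$ computed from these formulas are $1/128$, $0$ and $-1/1536$. These agree with Lemma \ref{first}.

The first five cancellations given by Theorem 3 are as follows. In each row, $V_h$ has a pole of order less than $j$ at $u=\pm a$.
$$
\begin{array}{r|r|r|r}
h&a&j=\alpha_a(2h)&a+2j\\\hline
3&3&1&5\\
31&11&4&19\\
421&41&15&71\\
5853&153&56&265\\
81511&571&209&989
\end{array}
$$

\begin{thebibliography}{AKW}

\bibitem[AL]{AL} S. Alekseev and M. Litvinov, \emph{On resummation of the irregular conformal block}, arXiv:1812.03387.

\bibitem[AKW]{AKW} T. Assiotis, J. P. Keating and J. Warren, \emph{On the joint moments of the characteristic polynomials of random unitary matrices}, Int. Math. Res. Not. (2022); arXiv:2005.13961.

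\bibitem[B+]{B} E. Basor, P. Bleher, R. Buckingham, T. Grava, A. Its, E. Its and J. P. Keating, \emph{A representation of joint moments of CUE characteristic polynomials in terms of Painlev\'e functions}, Nonlinearity 32 (2019), 4033--4078.

\bibitem[CRS]{CRS} J. B. Conrey, M. O. Rubinstein and N. C. Snaith, \emph{Moments of the derivative of characteristic polynomials with an application to the Riemann zeta function}, Comm. Math. Phys. 267 (2006), 611--629.

\bibitem[D1]{D1} P.-O. Dehaye, \emph{Joint moments of derivatives of characteristic polynomials}, Algebra Number Theory 2 (2008), 31--68.

\bibitem[D2]{D2} P.-O. Dehaye, \emph{A note on moments of derivatives of characteristic polynomials}, Proceedings of FPSAC 2010, Discrete Math. Theor. Comput. Sci. Proc. AN (2010).

\bibitem[FW]{FW} P. J. Forrester and N. S. Witte, \emph{Boundary conditions associated with the Painlev\'e III$'$ and V evaluations of some random matrix averages}, J. Phys. A 39 (2006), 8983--8995.

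\bibitem[GIL]{GIL} O. Gamayun, N. Iorgov and O. Lisovyy, \emph{How instanton combinatorics solves Painlev\'e VI, V and IIIs}, J. Phys. A 46 (2013), 335203.

\bibitem[Ha1]{Ha1} R. R. Hall, \emph{Large spaces between the zeros of the Riemann zeta-function and random matrix theory}, J. Number Theory 109 (2004), 240--265.

\bibitem[Ha2]{Ha2} R. R. Hall, \emph{Large spaces between the zeros of the Riemann zeta-function and random matrix theory, II}, J. Number Theory 128 (2008), 2836--2851.

\bibitem[Hu]{Hu} C. P. Hughes, \emph{On the characteristic polynomial of a random unitary matrix and the Riemann zeta function}, PhD thesis, University of Bristol, 2001.

\bibitem[Sn]{Sn} G. Snape, \emph{A combinatorial approach to the CUE joint moment problem}, arXiv:2610.00599.

\end{thebibliography}

\end{document}
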